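\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\br}{\bar\rho}\newcommand{\wt}{\widetilde}
\title{The maximum size of $t$-intersecting families\\
contained in no Frankl family}
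\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\cF$ be a $t$-intersecting family of $k$-subsets of
$\{1,\ldots,n\}$ that lies in none of the Frankl families, the extremal
configurations of the Ahlswede--Khachatrian complete intersection
theorem. Put $r=k-t$ and $u=n-2k+t$. For all $t,r,u\ge2$, we prove
\[
 |\cF|\le\max_{0\le\rho\le r}\left\{a_\rho
 -\binom{t+\rho-1}{\rho}\binom{u+r-\rho-1}{r-\rho}+e_\rho\right\},
\]
where $a_\rho$ is the size of the $\rho$th Frankl family, $e_0=t$,
$e_r=u$, and $e_\rho=1$ otherwise. The bound is attained, and we
determine every family that attains it. The proof uses exchanges of
terminal generators at both ends of the ground set, followed by a
reversal of the shifts. As a consequence we obtain an exact
Hilton--Milner theorem in every range of the complete intersection
theorem, including the Erd\H{o}s--Ko--Rado $4m$-problem.
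\end{abstract}

{\small\noindent\textbf{Keywords:} $t$-intersecting families;
complete intersection theorem; generating families;
Hilton--Milner theorem.\par}

\section{Introduction}
We write $[a,b]$ for the set of integers from $a$ to $b$, and
$[n]=[1,n]$. A family $\cF\subseteq\binom{[n]}k$ of $k$-element sets
is \emph{$t$-intersecting} if any two of its members share at least
$t$ points, and \emph{intersecting} if this holds with $t=1$.
A \emph{copy} of a family is its image under a permutation of $[n]$.
Throughout the paper,
\[
 r=k-t,\qquad u=n-2k+t.
\]
If $u\le0$, then the whole of $\binom{[n]}k$ is $t$-intersecting.

For large $n$, the best choice is to take all sets through $t$ fixed
points.

\begin{theorem}[Erd\H{o}s--Ko--Rado~\cite{EKR}, Frankl~\cite{F78},
Wilson~\cite{Wilson}]
If $n\ge(t+1)(k-t+1)$, then a $t$-intersecting subfamily of
$\binom{[n]}k$ has at most $\binom{n-t}{k-t}$ members.
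\end{theorem}

For smaller $n$, Frankl~\cite{F78} proposed the families
\[
 \cA_\rho=\{F\in\tbinom{[n]}k:|F\cap[t+2\rho]|\ge t+\rho\},
 \qquad 0\le\rho\le r.
\]
We put $a_\rho=|\cA_\rho|$ and call any copy of $\cA_\rho$ a
\emph{Frankl family}. The image of $[t+2\rho]$ is its \emph{block}.
Ahlswede and Khachatrian proved that one of these families is always
optimal.

\begin{theorem}[Ahlswede--Khachatrian~\cite{AK97}]\label{thm:ak}
If $n>2k-t$, then a $t$-intersecting subfamily of $\binom{[n]}k$ has
at most $\max_\rho a_\rho$ members.
\end{theorem}

As $n$ decreases from the Erd\H{o}s--Ko--Rado range to $2k-t+1$, the
optimal index moves from $0$ to $r$. The next question is how large a
family can be when it is not part of an optimal one. For $t=1$ the
answer is classical.

\begin{theorem}[Hilton--Milner~\cite{HM}]\label{thm:hm}
Let $k\ge2$ and $n>2k$. An intersecting subfamily of $\binom{[n]}k$
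whose members have no common point has at most
$\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1$ members.
\end{theorem}

Frankl~\cite{F78b} treated general $t$ for large $n$, and Ahlswede
and Khachatrian covered the whole range in which $\cA_0$ is optimal.

\begin{theorem}[Frankl~\cite{F78b}, Ahlswede--Khachatrian~\cite{AK96}]
\label{thm:hmf}
Let $k\ge t+2$ and $n>(t+1)(k-t+1)$. If a $t$-intersecting family
$\cF\subseteq\binom{[n]}k$ lies in no copy of $\cA_0$, then
\[
 |\cF|\le\max\left\{a_1,\ \binom{n-t}{k-t}-\binom{n-k-1}{k-t}+t\right\}.
\]
\end{theorem}

Later exact results look further down the list of large families, for
$n$ large in terms of $k$ and $t$. Cao, Lv and Wang~\cite{CLW}
described the largest maximal families other than the copies of
$\cA_0$. Wen and Lv~\cite{WL1,WL2} proved stability versions of
Theorem~\ref{thm:hmf}; for instance, their diversity theorem
in~\cite{WL1} applies when $n\ge7(k-t+1)k^2$. In a different
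direction, Wu and Zhang~\cite{WZ} proved the analogue of
Theorem~\ref{thm:hmf} for the product of the sizes of two cross
$t$-intersecting families, for all $n\ge(t+1)(k-t+1)$.

Below this threshold, excluding $\cA_0$ does not lower the maximum,
and it is the optimal Frankl family that has to be excluded. The
closest result in this range is the stability theorem of Ellis, Keller
and Lifshitz~\cite{EKL}. For fixed $t$, large $n$, and $k/n$ bounded
away from $0$ and $1/2$, they bound the distance from a nearly optimal
family to the nearest Frankl family, sharply up to a constant factor.
Such an estimate does not give the exact size at which containment in
a Frankl family is forced.

\begin{problem}\label{prob}
Given $n$, $k$ and $t$, find the maximum size of a $t$-intersecting
subfamily of $\binom{[n]}k$ that lies in no largest Frankl family.
More generally, find the maximum size of one that lies in no Frankl
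family at all.
\end{problem}

Theorem~\ref{thm:hmf} answers the first question when the optimal
index is $0$, and also, by taking complements, when it is $r$. To our
knowledge no general exact result was available for the indices in
between. For $t=1$ and $n>2k$ the problem is covered by
Theorem~\ref{thm:hm}, and complementation reduces the case $u=1$,
$t\ge2$ to that one. If $r=1$, every $t$-intersecting family lies in
a Frankl family. We solve Problem~\ref{prob} for all $t,r,u\ge2$.

Call a $t$-intersecting family \emph{non-Frankl} if it is contained in
no Frankl family. The leftmost $k$-set outside $\cA_\rho$ is
\[
 W_\rho=[t+\rho-1]\cup[t+2\rho+1,\,k+\rho+1].
\]
Put $\cW_\rho=\{W_\rho\}$ for $0<\rho<r$, and
\[
 \cW_0=\{[k+1]\setminus\{x\}:x\in[t]\},\qquad
 \cW_r=\{[k-1]\cup\{x\}:x\in[2k-t+1,n]\}.
\]
Define
\[
 \cH_\rho=\cW_\rho\cup\{F\in\cA_\rho:|F\cap W_\rho|\ge t\}.
\]
We shall see that $\cH_\rho$ is non-Frankl and has size
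\[
 h_\rho=a_\rho-\binom{t+\rho-1}{\rho}\binom{u+r-\rho-1}{r-\rho}
        +|\cW_\rho|.
\]
The number $h_0$ is the second term in Theorem~\ref{thm:hmf}.

\begin{theorem}\label{thm:main}
Let $t\ge2$, $k\ge t+2$ and $n\ge2k-t+2$. Every non-Frankl
$t$-intersecting family $\cF\subseteq\binom{[n]}k$ satisfies
\[
 |\cF|\le\max_{0\le\rho\le r}h_\rho.
\]
The families attaining the bound are exactly the copies of those
$\cH_\rho$ for which $h_\rho$ is largest.
\end{theorem}

No $\cA_\lambda$ lies in a copy of $\cA_\rho$ with $\rho\ne\lambda$
(Lemma~\ref{lem:witness}). Hence, if we exclude only the Frankl
families whose indices lie in a set $I$, the maximum size is the
largest of the numbers $h_0,\ldots,h_r$ and $a_\lambda$,
$\lambda\notin I$. When a single optimal index is excluded, three
candidates remain.

\begin{corollary}\label{cor:second}
Under the same assumptions on $n,k,t$, let $a_\rho=\max_\lambda a_\lambda$.
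The maximum size of a $t$-intersecting family contained in no copy of
$\cA_\rho$ is
\[
 \max\{a_{\rho-1},\,a_{\rho+1},\,h_\rho\},
\]
where terms with index outside $[0,r]$ are omitted. It is attained
only by copies of $\cA_{\rho-1}$, $\cA_{\rho+1}$ or $\cH_\rho$.
\end{corollary}

The case $\rho=0$ is Theorem~\ref{thm:hmf}. The term $h_\rho$ is also
needed for the intermediate indices. For example, when
$(n,k,t)=(12,6,2)$ we have $a_2=262$, $h_2=254$ and $a_1=a_3=252$.
This is an instance of the $4m$-problem of Erd\H{o}s, Ko and
Rado~\cite{EKR}, which was settled by Theorem~\ref{thm:ak}.

\begin{corollary}\label{cor:4m}
Let $m\ge3$. If a $2$-intersecting family of $2m$-subsets of $[4m]$
has more than
\[
 \frac12\binom{4m}{2m}-\frac12\binom{2m}{m}^2-m^2+1
\]
members, then some $2m$-set meets each of them in at least $m+1$
points. The bound cannot be lowered.
\end{corollary}

Our method is taken from Wu and Zhang~\cite{WZ}. They shift and
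exchange generators only while their families stay outside every copy
of $\cA_0$. Deleting a layer of terminal generators can destroy this
property at just one rank, and when it does, the layer can be written
down~\cite[Lemmas 2.5, 2.7 and 4.2]{WZ}. They then recover the original
families from the shifted ones through the connectivity of an auxiliary
graph~\cite[Lemma 5.4]{WZ}. The exchanges themselves go back to the
generating sets of Ahlswede and Khachatrian~\cite{AK96,AK97}.

Here $r+1$ conditions must be preserved at once, one for each Frankl
family. We show that if an exchange is obstructed by $\cA_\rho$, then
the family differs from $\cA_\rho$ on only two levels. Below the
Erd\H{o}s--Ko--Rado threshold the exchange at the last point need not
increase the size, so we apply it also to the family of complements.
There it becomes the pushing--pulling step of Ahlswede and
Khachatrian~\cite{AK99}; the two steps were also combined by
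Filmus~\cite{Filmus} in the weighted setting. One of the two must be
obstructed. The Kruskal--Katona theorem then leaves a three-parameter
list of explicit families, which we compare with one another.
Theorems~\ref{thm:ak} and~\ref{thm:hmf} are not used.

Section~\ref{sec:prelim} sets up the levels, the duality and the
explicit families. Section~\ref{sec:critical} deals with shifts that
land in a Frankl family, and Section~\ref{sec:shifted} with shifted
families. In Section~\ref{sec:equality} we identify the extremal
families and prove the results above. The binomial computations are in
Appendix~\ref{sec:algebra}.

\section{Preliminaries and core families}\label{sec:prelim}
From now on $t,r,u\ge2$, so that $k=t+r$ and $n=t+u+2r$. We write
$F-y+x$ for $(F\setminus\{y\})\cup\{x\}$. Let $M$ be the maximum size
of a non-Frankl family, and call a non-Frankl family of size $M$
\emph{extremal}. A $t$-intersecting family that contains a non-Frankl
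family is itself non-Frankl. In particular, extremal families are
maximal $t$-intersecting families.

\subsection{Levels and duality}
Whenever an index $\rho\in[0,r]$ is fixed, we put
\[
 \br=r-\rho,\quad b=t+2\rho,\quad B=[b],\quad V=[b+1,n],\quad
 N=|V|=u+2\br.
\]
For a $k$-set $F$, let $\wt F=F\mathbin\triangle B$, and define its
\emph{level} by
\[
 \ell(F)=|\wt F\cap B|-\rho=|\wt F\cap V|-\br.
\]
The family $\cA_\rho$ consists of the sets of level at most $0$.
Counting separately in $B$ and in $V$ gives
\begin{equation}\label{eq:intersection}
 |F\cap G|=t-\ell(F)-\ell(G)+|\wt F\cap\wt G|.
\end{equation}

The \emph{dual} of a set is $F^*=\{n+1-x:x\in[n]\setminus F\}$, and
$\cF^*=\{F^*:F\in\cF\}$. Since $|F^*\cap G^*|=|F\cap G|+n-2k$, the
family $\cF$ is $t$-intersecting exactly when
$\cF^*\subseteq\binom{[n]}{n-k}$ is $u$-intersecting. Thus duality
interchanges $t$ and $u$ and keeps $r$. It also interchanges $\rho$
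and $\br$, and the roles of $B$ and $V$, while preserving levels. It
sends $\cA_\rho$, $W_\rho$ and $\cH_\rho$ to the objects with index
$\br$ for the dual parameters. Hence it preserves extremality.

\subsection{Shifting and shadows}
For distinct $i,j\in[n]$, the shift $\sigma_{ij}$ acts on a family by
changing each member $F$ with $j\in F$ and $i\notin F$ to $F-j+i$,
unless that set is already present. It is a \emph{left shift} if
$i<j$, and a family that no left shift changes is \emph{shifted}.
Shifts preserve size, inclusion between families, and the
$t$-intersecting property~\cite{F87}. The dual of a shift is a shift,
and the dual of a shifted family is shifted.

\begin{lemma}\label{lem:witness}
For a shifted family $\cF$, the following are equivalent: $\cF$ lies
in a copy of $\cA_\rho$; $\cF\subseteq\cA_\rho$; $W_\rho\notin\cF$.
Moreover, $W_\rho\in\cA_\lambda$ whenever $\lambda\ne\rho$.
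\end{lemma}
\begin{proof}
Let $\cF$ lie in the copy of $\cA_\rho$ with block $Z$. If $j\in Z$,
$i\notin Z$ and $i<j$, then $\sigma_{ij}$ fixes $\cF$ and changes the
block of this copy to $Z-j+i$. Repeating this step gives
$\cF\subseteq\cA_\rho$. Next, the $(t+\rho)$th smallest point of a set
outside $\cA_\rho$ exceeds $b$, so $W_\rho$ is obtained from that set
by moving points to the left. This proves the equivalence. If
$\lambda<\rho$, then $[t+\lambda]\subseteq W_\rho$, so
$W_\rho\in\cA_\lambda$. The case $\lambda>\rho$ is dual.
\end{proof}

For real $x$ we regard $\binom xv$ as a polynomial in $x$. We use the
Kruskal--Katona theorem in Lov\'asz's form.

\begin{theorem}[Lov\'asz~{\cite[Problem 13.31]{Lovasz}}; see
also~\cite{Keevash}]\label{thm:kk}
Let $1\le v<w$, and let $\cG$ be a family of $\binom xw$ sets of size
$w$, where $x\ge w$ is real. Then at least $\binom xv$ sets of size
$v$ are contained in members of $\cG$. If equality holds, then $x$ is
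an integer and $\cG$ consists of all $w$-subsets of an $x$-set.
\end{theorem}

\subsection{Core families}
A triple of integers $(\rho,c,d)$ with $0\le\rho\le r$ is
\emph{admissible} if
\[
 0\le c\le\rho+1,\qquad 0\le d\le\br+1,\qquad c+d\ge3,
\]
and, in addition, $c=0$ when $\rho=0$ and $d=0$ when $\rho=r$.
Its \emph{core} is the interval $S=[b-c+1,b+d]$, which has $c$ points
in $B$ and $d$ points in $V$. The \emph{core family} $\cC_\rho(c,d)$
consists of
\begin{itemize}
\item all sets of negative level;
\item the sets $F$ of level $0$ with $\wt F\cap S\ne\varnothing$;
\item the sets $F$ of level $1$ with $S\subseteq\wt F$.
\end{itemize}
Its dual is $\cC_{\br}(d,c)$, and its size is
\begin{equation}\label{eq:f}
 f_\rho(c,d)=a_\rho-\binom{b-c}{\rho}\binom{N-d}{\br}
       +\binom{b-c}{t+\rho-1}\binom{N-d}{u+\br-1}.
\end{equation}
We use \eqref{eq:f} to define $f_\rho(c,d)$ for all real $c\le\rho+1$
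and $d\le\br+1$. Since $\wt W_\rho=[b-\rho,b+\br+1]$,
equation~\eqref{eq:intersection} shows that
\[
 \cH_0=\cC_0(0,r+1),\qquad \cH_r=\cC_r(r+1,0),\qquad
 \cH_\rho=\cC_\rho(\rho+1,\br+1)\quad(0<\rho<r).
\]
This gives the formula for $h_\rho$.

For $\rho<r$, the same three conditions with $S=\{b+1,b+2\}$ describe
$\cA_{\rho+1}$. Thus $a_{\rho+1}=f_\rho(0,2)$, that is,
\begin{equation}\label{eq:gap}
 a_{\rho+1}-a_\rho=\binom b\rho\binom{N-2}{\br-1}
       \left(\frac{t-1}{\rho+1}-\frac{u-1}{\br}\right).
\end{equation}
One core family has two descriptions:
\begin{equation}\label{eq:twonames}
 \cC_\rho(0,3)=\cC_{\rho+1}(2,1)\qquad(0\le\rho\le r-2).
\end{equation}
Indeed, on both sides a set belongs to the family exactly when it has
at least $t+\rho+1$ points in $[b]$, or has $t+\rho$ such points and
meets $[b+1,b+3]$, or has $t+\rho-1$ such points and contains
$[b+1,b+3]$.

\begin{lemma}\label{lem:core}
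Every core family $\cC=\cC_\rho(c,d)$ is shifted, $t$-intersecting and
non-Frankl. If $\cF$ is $t$-intersecting and
$\cF\setminus\cA_\rho=\cC\setminus\cA_\rho$, then $\cF\subseteq\cC$.
\end{lemma}
\begin{proof}
The family $\cC$ is $t$-intersecting by \eqref{eq:intersection}.
Moving a point of $F$ to the left inside $B$, or inside $V$, preserves
the level and does not decrease $|\wt F\cap S|$. Moving a point from
$V$ to $B$ lowers the level by one and removes two points from
$\wt F$. Since $|S|\ge3$, it follows that $\cC$ is shifted.

By Lemma~\ref{lem:witness}, it remains to find a member outside
$\cA_\lambda$ for each $\lambda$. By duality we may assume
$\lambda\le\rho$. For $\lambda=\rho$, take a member of level $1$.
Let $\lambda<\rho$. If $d\ge1$, then $\br\ge1$, and $\cC$ has a member
$F$ of level $0$ with $b+1\in F$ and $B\setminus F=[\rho]$. If $d=0$,
then $c\ge3$, and $\cC$ has a member $F$ of level $0$ with
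$B\setminus F=[\rho-1]\cup\{b-2\}$. In both cases $F$ omits at least
$\lambda+1$ points of $[t+2\lambda]$, so $F\notin\cA_\lambda$.

Finally, let $F$ have level $0$ and $\wt F\cap S=\varnothing$. As
$|B|>2\rho$ and $|V|>2\br$, there is a set $G$ of level $1$ with
$S\subseteq\wt G$ and $\wt G\cap\wt F=\varnothing$. Then
$|F\cap G|=t-1$, which proves the last assertion.
\end{proof}

Thus $f_\rho(c,d)\le M$ for every admissible triple. By
Lemma~\ref{lem:convex} in the appendix, for $\rho\ge1$ and real
$c_0<c<c_1\le\rho+1$,
\begin{equation}\label{eq:convex}
 f_\rho(c,d)<\max\{f_\rho(c_0,d),f_\rho(c_1,d)\}.
\end{equation}
The dual statement holds in the variable $d$ when $\rho<r$. Call
$(\rho,c,d)$ \emph{interior} if both triples $(\rho,c\pm1,d)$ are
admissible, or both triples $(\rho,c,d\pm1)$ are admissible. Then
\begin{equation}\label{eq:interior}
 f_\rho(c,d)<M\qquad\text{for every interior triple.}
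\end{equation}

\section{Shifts that land in a Frankl family}\label{sec:critical}
A shift may move a non-Frankl family into a Frankl family. We get
around this by first shifting on the two sides of the offending pair
of points, a device used for $\cA_0$ by Frankl and
F\"uredi~\cite{FF}.

\begin{proposition}\label{prop:toshifted}
Every extremal family can be turned into a shifted extremal family by
a sequence of shifts and permutations of $[n]$.
\end{proposition}
\begin{proof}
Apply left shifts that change the family and keep it non-Frankl, until
none is available. Each step lowers the sum of all points of all
members, so we reach an extremal family $\cF$. Suppose that $\cF$ is
not shifted. Then some $\sigma_{ij}\cF$ lies in a copy of some
$\cA_\rho$, with block $Z$. Each member of $\cF$ has the form $G$ or
$G-i+j$ with $G\in\sigma_{ij}\cF$. As $\cF$ does not lie in this copy,
we have $i\in Z$ and $j\notin Z$. Relabel the points so that $Z=B$,
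$i=b$ and $j=b+1$. Then
\[
 \cF\subseteq\cA_\rho\cup\cA'_\rho,
\]
where $\cA'_\rho$ is the copy with block $[b-1]\cup\{b+1\}$.

\emph{The case $\rho\in\{0,r\}$.} If $\rho=0$, all members contain
$[t-1]$. Removing these points leaves an intersecting family of
$(r+1)$-sets on $u+2r+1$ points, with no common point.
Theorem~\ref{thm:hm} gives $|\cF|\le h_0-t+1<M$, a contradiction. The
case $\rho=r$ is dual.

\emph{The case $0<\rho<r$.} By maximality, $\cF$ contains
\[
 \cK=\cA_\rho\cap\cA'_\rho
 =\{F:|F\cap[b-1]|\ge t+\rho\}\cup\{F:|F\cap[b+1]|\ge t+\rho+1\}.
\]
Every other member has $t+\rho-1$ points in $[b-1]$ and contains
exactly one of $b$ and $b+1$. Both kinds occur, since $\cF$ lies in
neither $\cA_\rho$ nor $\cA'_\rho$. Apply left shifts inside $[b-1]$
and inside $[b+2,n]$ until the family is stable under them. These
shifts fix $\cK$ and preserve the two kinds. The new family therefore
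contains the leftmost set of each kind, namely $W_\rho$ and
$W'=W_\rho-(b+1)+b$.

The family $\cK'=\cK\cup\{W_\rho,W'\}$ is shifted. Indeed, $\cK$ is
shifted, and moving a point of $W_\rho$ or $W'$ to the left gives
either $W'$ or a member of $\cK$. For $\lambda>\rho$, the set
$W_\lambda$ contains $[t+\rho]$, and $t+\rho\le b-1$ because
$\rho\ge1$. Hence $W_\lambda\in\cK$. Since $\br\ge1$, the dual argument
gives $W_\lambda\in\cK$ for $\lambda<\rho$. By
Lemma~\ref{lem:witness}, $\cK'$ is non-Frankl. Now apply left shifts
until the whole family is shifted. They all fix $\cK'$, so the result
is extremal.
\end{proof}

\section{Shifted families and terminal exchanges}\label{sec:shifted}
The aim of this section is the following reduction.

\begin{proposition}\label{prop:shifted}
Every shifted extremal family is a copy of a core family.
\end{proposition}

Fix a shifted extremal family $\cF$. By Lemma~\ref{lem:witness}, it
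contains $W_0,\ldots,W_r$.

\subsection{Terminal traces}
Let $s$ be the least integer such that $\cF$ is invariant under all
permutations of $[s+1,n]$. Then $s\ge1$, since $\cF$ is neither empty
nor equal to $\binom{[n]}k$. The \emph{trace} of a $k$-set is its
intersection with $[s-1]$, and the \emph{fibre} of $E\subseteq[s-1]$ is
the family of all $k$-sets with trace $E$. We call $E$ \emph{terminal}
if $\cF$ contains some but not all sets of its fibre. In that case
$1\le k-|E|\le n-s$, and, by shiftedness, $\cF$ contains exactly those
sets of the fibre that contain $s$. The sets $E\cup\{s\}$ play the role
of the terminal generators in~\cite{WZ}. By the minimality of $s$,
there is at least one terminal trace.

Two terminal traces $E,E'$, not necessarily distinct, are
\emph{partners} if $E\cup E'=[s-1]$ and $|E\cap E'|=t-1$.

\begin{lemma}\label{lem:partners}
Let $\cS$ be a set of terminal traces no two of which, distinct or
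not, are partners. Add to $\cF$ the whole fibre of each member of
$\cS$, and remove the fibres of all their partners. The resulting
family is $t$-intersecting. Furthermore, every terminal trace has a
partner, and $[s-1]$ is not terminal.
\end{lemma}
\begin{proof}
Let $E$ be terminal, and let $F$ be a set of its fibre with
$s\notin F$. Suppose that $G\in\cF$ has trace $E'$ and that
$|F\cap G|<t$. We show that $E'$ is a partner of $E$.

For each $y$ in the nonempty set $F\setminus E$, the set $F_y=F-y+s$
belongs to $\cF$. From $|F_y\cap G|\ge t$ we get $s\in G$,
$y\notin G$ and $|F\cap G|=t-1$. Thus $|E\cap E'|=t-1$. Since
$|F\cup G|=2k-t+1<n$, some point $z$ lies outside $F\cup G$. If
$z<s$, then $F_y-s+z$ is a member of $\cF$ meeting $G$ in $t-1$
points. So all such points $z$ exceed $s$, and $E\cup E'=[s-1]$.
The set $G-s+z$ meets $F_y$ in $t-1$ points and hence is not in $\cF$.
Therefore $E'$ is terminal, and it is a partner of $E$.

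It follows that each added set meets each surviving member of $\cF$ in
at least $t$ points. Let $F,F'$ be two added sets, and let $y\in F'$
exceed $s$. The set $G=F'-y+s\in\cF$ has its trace in $\cS$, so it
survives. As $s\notin F$, we get $|F\cap F'|\ge|F\cap G|\ge t$.

If a terminal trace had no partner, its fibre could be added to $\cF$,
contrary to maximality. Suppose that $[s-1]$ is terminal. Then
$s\le k$, and the existence of a partner gives $s\ge t$. Since
$W_0=[k+1]\setminus\{t\}$ is in the shifted family $\cF$, so is
$[k+1]\setminus\{s\}$. This set has trace $[s-1]$ and avoids $s$, a
contradiction.
\end{proof}

For $j\ge1$, let $\cE_j$ be the set of terminal traces that omit
exactly $j$ points of $[s-1]$. Their partners lie in $\cE_{s-t-j}$.
Let $\cF_j$ be obtained from $\cF$ by removing the fibres of all
members of $\cE_j$. The next lemma describes $\cF$ when this deletion
lands in a Frankl family.

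\begin{lemma}\label{lem:obstruction}
Suppose that $\cF_j$ lies in a copy of $\cA_\rho$. Then there are an
integer $d$ with $1\le d\le\br+1$ and a nonempty family
$\cP\subseteq\binom B{\rho+1}$ such that, with $X=[b+1,b+d]$,
\begin{equation}\label{eq:twolevel}
 \cF\setminus\cA_\rho=\{F\in\tbinom{[n]}k:B\setminus F\in\cP,\ X\subseteq F\}.
\end{equation}
\end{lemma}
\begin{proof}
We first check that $\cF_j$ is shifted. Suppose that $F\in\cF_j$ and
that $F'=F-y+x$, with $x<y$, has been removed. Then $s\in F'$, so
$y\ne s$, and the trace $E'$ of $F'$ is in $\cE_j$. If $x\ge s$, then
$F$ also has trace $E'$, which is impossible. If $x<s<y$, then
$F-s+x$ is a member of $\cF$ with trace $E'$ that avoids $s$, which is
again impossible. Finally, let $x<y<s$. The trace of $F$ has the same
size as $E'$ and is not in $\cE_j$, so its whole fibre lies in $\cF$.
Replacing $y$ by $x$ shows that the whole fibre of $E'$ lies in $\cF$,
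a contradiction.

Lemma~\ref{lem:witness} now gives $\cF_j\subseteq\cA_\rho$. Hence
$W_\rho$ has been removed. It therefore contains $s$, and its trace is
not $[s-1]$. This forces $s=b+d$ with $1\le d\le\br+1$, and
$j=\rho+1$. Every $F\in\cF\setminus\cA_\rho$ has been removed, so it
contains $s$ and omits exactly $\rho+1$ points of $[s-1]$. It also
omits at least $\rho+1$ points of $B$. Thus $|B\setminus F|=\rho+1$
and $X\subseteq F$. All $k$-sets that contain $s$ and have the same
trace as $F$ belong to $\cF\setminus\cA_\rho$, which gives
\eqref{eq:twolevel}.
\end{proof}

\subsection{Exchanges at both ends}
\begin{lemma}\label{lem:exchange}
If every $\cF_j$ is non-Frankl, then $s=t+2\lambda$ for some
$\lambda\in[1,r]$ with
\begin{equation}\label{eq:balanced}
 \lambda(u-1)\le(t-1)(r-\lambda+1).
\end{equation}
\end{lemma}
\begin{proof}
By assumption, no $t$-intersecting family containing some $\cF_j$ is
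larger than $\cF$. Choose $j$ with $\cE_j\ne\varnothing$ and put
$j'=s-t-j$. Then $\cE_{j'}\ne\varnothing$ by
Lemma~\ref{lem:partners}. Put
\[
 L=n-s,\qquad q=k-s+1+j,\qquad q'=k-s+1+j',
\]
so that $q,q'\ge1$ and $q+q'=L-u+2$. The fibre of a member of $\cE_j$
has $\binom L{q-1}$ sets in $\cF$ and $\binom Lq$ sets outside $\cF$.
The ratio of the second number to the first is $(q'+u-1)/q$. Let
$\alpha$ and $\alpha'$ be the numbers of members of $\cF$ with traces
in $\cE_j$ and in $\cE_{j'}$, respectively.

Suppose that $j\ne j'$. Add the fibres of $\cE_j$ to $\cF_{j'}$, or
the fibres of $\cE_{j'}$ to $\cF_j$. Both families are
$t$-intersecting by Lemma~\ref{lem:partners}, and hence
\[
 \frac{q'+u-1}{q}\,\alpha\le\alpha',\qquad
 \frac{q+u-1}{q'}\,\alpha'\le\alpha.
\]
Multiplying these inequalities contradicts $u\ge2$.

Thus $j=j'$. Writing $\lambda=j$, we have $s=t+2\lambda$ and
$q=r-\lambda+1$, so $1\le\lambda\le r$. By averaging, some point of
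$[s-1]$ is omitted by at least $\lambda|\cE_j|/(s-1)$ members of
$\cE_j$. No two of these are partners, so adding their fibres to
$\cF_j$ gives a $t$-intersecting family. A whole fibre has
$\frac{L+1}q\binom L{q-1}$ sets. Therefore
$\lambda(L+1)\le q(s-1)$. Since $L+1=u-1+2q$ and $s-1=t-1+2\lambda$,
this is \eqref{eq:balanced}.
\end{proof}

\begin{lemma}\label{lem:bothends}
At least one of $\cF$ and $\cF^*$ has the form \eqref{eq:twolevel}
for some $\rho$, $d$ and $\cP$.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{lem:obstruction}, Lemma~\ref{lem:exchange}
applies to both families. For $\cF$ it gives $s=t+2\lambda$ and
\eqref{eq:balanced}. Write the index obtained for $\cF^*$ as $r-\mu$.
Then $\cF$ is invariant under all permutations of $[t+2\mu]$, and
\[
 (r-\mu)(t-1)\le(u-1)(\mu+1).
\]
If $\mu+1<\lambda$, then
\[
 (u-1)(\mu+1)<(u-1)\lambda\le(t-1)(r-\lambda+1)<(t-1)(r-\mu),
\]
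a contradiction. So $\mu\ge\lambda-1$, and $\cF$ is invariant under
the permutations of $[s-2]$ as well as those of $[s+1,n]$.

The member $W_{\lambda-1}$ has $t+\lambda-2$ points in $[s-2]$ and
$r-\lambda$ points in $[s+1,n]$. The member $W_\lambda$ has
$t+\lambda-1$ and $r-\lambda+1$ points in these intervals, and avoids
$s-1$ and $s$. The intervals have sizes $t+2\lambda-2$ and
$u+2(r-\lambda)$. Permuting them, we can move $W_\lambda$ to a member
of $\cF$ that meets $W_{\lambda-1}$ in $t-1$ points of the first
interval and nowhere else. This is impossible.
\end{proof}

\subsection{Reduction to core families}
\begin{proof}[Proof of Proposition~\ref{prop:shifted}]
The dual of a core family is a core family, so by
Lemma~\ref{lem:bothends} we may assume \eqref{eq:twolevel}. Let $\cN$
be the family of $\rho$-subsets of $B$ that are disjoint from some
member of $\cP$, and let $\cR=\binom B\rho\setminus\cN$. As in the
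proof of Lemma~\ref{lem:core}, a set $F$ of level $0$ with
$B\setminus F\in\cN$ and $F\cap X=\varnothing$ meets some member of
$\cF\setminus\cA_\rho$ in only $t-1$ points. Such sets are missing from
$\cF$, and so
\begin{equation}\label{eq:count}
 M=|\cF|\le a_\rho-|\cN|\binom{N-d}{\br}+|\cP|\binom{N-d}{u+\br-1}.
\end{equation}
Write $|\cP|=\binom{b-c}{t+\rho-1}$ with real $c\in[0,\rho+1]$. For
$\rho\ge1$, Theorem~\ref{thm:kk} applied to the complements in $B$ of
the members of $\cP$ gives $|\cN|\ge\binom{b-c}\rho$. Hence
\begin{equation}\label{eq:realc}
 M\le f_\rho(c,d).
\end{equation}
If equality holds here, then $c$ is an integer and $\cP$ consists of
all $(\rho+1)$-subsets of $B$ through a fixed $c$-set. If moreover
$(\rho,c,d)$ is admissible, then Lemma~\ref{lem:core} and the
maximality of $\cF$ show that $\cF$ is a copy of $\cC_\rho(c,d)$.

\emph{Case 1: $d\ge3$.} If $\rho=0$, then $\cN=\{\varnothing\}$ and
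$\cF\subseteq\cC_0(0,d)$, so these families are equal. If $\rho\ge1$,
the triples $(\rho,0,d)$ and $(\rho,\rho+1,d)$ are admissible. By
\eqref{eq:convex} and \eqref{eq:realc}, we have $c\in\{0,\rho+1\}$,
and equality holds in \eqref{eq:realc}. So $\cF$ is a copy of a core
family.

\emph{Case 2: $d=2$.} Here $\rho<r$. Every member of
$\cF\setminus\cA_{\rho+1}$ has level $0$ and avoids $X$, so it omits
from $B$ a member of $\cR$. Hence $\cR\ne\varnothing$, which implies
$\rho\ge1$. If $c\ge1$, we argue as in Case~1 with the admissible
triples $(\rho,1,2)$ and $(\rho,\rho+1,2)$.

Let $c<1$. Then $|\cN|\ge\binom{b-1}\rho$, so
$|\cR|\le\binom{b-1}{\rho-1}=\binom{b-1}{t+\rho}$. Write
$|\cR|=\binom{b+2-c'}{t+\rho}$ with real $c'\in[3,\rho+2]$. By
Theorem~\ref{thm:kk}, at least $\binom{b+2-c'}{\rho+1}$ of the
$(\rho+1)$-subsets of $B$ are disjoint from a member of $\cR$, and none
of these is in $\cP$. Using $a_{\rho+1}=f_\rho(0,2)$, we rewrite
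\eqref{eq:count} as
\[
 M\le a_{\rho+1}
   -\left(\binom b{\rho+1}-|\cP|\right)\binom{N-2}{\br-1}
   +|\cR|\binom{N-2}{\br}
  \le f_{\rho+1}(c',0).
\]
The triples $(\rho+1,3,0)$ and $(\rho+1,\rho+2,0)$ are admissible. By
\eqref{eq:convex}, we have $c'\in\{3,\rho+2\}$, and both inequalities
are equalities. Thus $\cR$ consists of all $\rho$-subsets of $B$
through a fixed $(c'-2)$-set $Y$. Also, $\cF\setminus\cA_{\rho+1}$
consists of all $k$-sets that omit exactly $\rho+2$ points of $[b+2]$,
including all points of $Y\cup X$. By Lemma~\ref{lem:core}, $\cF$ is a
copy of $\cC_{\rho+1}(c',0)$.

\emph{Case 3: $d=1$.} Let $P\in\cP$ and $x\in P$. Take $F\in\cF$ with
$B\setminus F=P$. By shiftedness, $F-(b+1)+x\in\cF$. This set has
level $0$ and avoids $X$, so $P\setminus\{x\}\in\cR$. It follows that
any two members of $\cP$ share at least two points, and that
$\rho\ge1$. If $\rho=1$, then $|\cP|=1$ and $\cF$ is a copy of
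$\cC_1(2,1)$.

Let $\rho\ge2$. The family $\cP\cup\{R\cup\{b+1\}:R\in\cR\}$ is an
intersecting family of $(\rho+1)$-subsets of $[b+1]$. It has no common
point, because it contains $P$ and all the sets $P-x+(b+1)$ with
$x\in P$. Since $b+1>2(\rho+1)$, Theorem~\ref{thm:hm} gives
\[
 |\cN|-|\cP|\ge\binom{t+\rho-1}\rho-1.
\]
The two binomial coefficients in \eqref{eq:count} coincide when $d=1$,
so $M\le f_\rho(\rho+1,1)$. For $\rho<r$, the triple $(\rho,\rho+1,1)$
is interior, which contradicts \eqref{eq:interior}. For $\rho=r$, we
have $f_r(r+1,1)=h_r-u+1<M$, which is again a contradiction.
\end{proof}

\section{Extremal families and proofs of the main results}\label{sec:equality}
Two steps remain. We must decide which core families can be extremal,
and we must undo the shifts of Proposition~\ref{prop:toshifted}.

\subsection{Extremal core families}
\begin{lemma}\label{lem:bestcore}
An extremal core family is one of $\cH_0,\ldots,\cH_r$.
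\end{lemma}
\begin{proof}
Let $(\rho,c,d)$ be admissible with $f_\rho(c,d)=M$.

\emph{Suppose that $c+d=3$.} By duality and \eqref{eq:twonames}, we may
assume $(c,d)=(0,3)$, so that $\br\ge2$. If $\rho\ge1$, then
\eqref{eq:twonames} and Lemma~\ref{lem:compare}(a) give
\begin{equation}\label{eq:notthree}
 f_\rho(0,3)=f_{\rho+1}(2,1)=f_{\rho+1}(3,1)<M,
\end{equation}
because $(\rho+1,3,1)$ is interior. If $\rho=0$ and $r\ge3$, then
$(0,0,4)$ is admissible and $(1,2,2)$ is interior. So
Lemma~\ref{lem:compare}(b) gives $f_0(0,3)<M$. This leaves $\rho=0$ and
$r=2$, where $\cC_0(0,3)=\cH_0$.

\emph{Suppose that $c+d\ge4$.} The triple is not interior, so
$c\in\{0,\rho+1\}$ and $d\in\{0,\br+1\}$. If both are nonzero, the
family is $\cH_\rho$. Otherwise, by duality, we may assume $c=0$ and
$d=\br+1\ge4$. For $\rho=0$ the family is $\cH_0$. For $\rho\ge1$,
the triple $(\rho,1,\br+1)$ is admissible, so
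$f_\rho(1,\br+1)\le f_\rho(0,\br+1)$. Lemma~\ref{lem:compare}(c) then
gives $f_\rho(0,3)\ge M$, contrary to \eqref{eq:notthree}.
\end{proof}

\subsection{Undoing a shift}
The graph in the next proof is the one-family version of the graph
in~\cite[Lemma 5.4]{WZ}.

\begin{lemma}\label{lem:undo}
If $\cF$ is $t$-intersecting and $\sigma_{ij}\cF$ is a copy of
$\cH_\rho$, then $\cF$ is a copy of $\cH_\rho$.
\end{lemma}
\begin{proof}
By duality and relabelling, we may assume that $\rho<r$ and
$\sigma_{ij}\cF=\cH_\rho$. Let $S$ be the core of $\cH_\rho$. Then
$|S\cap V|=\br+1\ge2$. If $\rho\ge1$, then $|S\cap B|=\rho+1$, and the
only member of level $1$ is $W_\rho$, with $\wt W_\rho=S$. If $\rho=0$,
then $S\subseteq V$, and the members of level $1$ have
$\wt F=S\cup\{x\}$ with $x\in B$.

Let $\cM$ consist of the members $F\in\cH_\rho$ with $i\in F$,
$j\notin F$ and $F-i+j\notin\cH_\rho$. The family $\cF$ is obtained
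from $\cH_\rho$ by replacing $i$ with $j$ in some members of $\cM$.
Join two members of $\cM$ if they meet in exactly $t$ points. Since
$\cF$ is $t$-intersecting, adjacent members are either both changed or
both unchanged. If the graph is connected, then $\cF$ is $\cH_\rho$ or
its image under the transposition of $i$ and $j$.

We may assume $\cM\ne\varnothing$. The family $\cH_\rho$ is shifted and
is invariant under permutations of each of the consecutive intervals
$B\setminus S$, $B\cap S$, $V\cap S$ and $V\setminus S$. Hence $i<j$,
and $i,j$ lie in different intervals. We read off adjacency from
\eqref{eq:intersection}.

\emph{The points $i,j$ are both in $B$ or both in $V$.} Exactly one of
them, say $z$, is in $S$. The family $\cM$ consists of all members of
level $1$, together with the sets $F$ of level $0$ for which
$\wt F\cap(S\cup\{i,j\})=\{z\}$. Both kinds exist, and every set of the
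first kind is adjacent to every set of the second. So the graph is
connected.

\emph{The point $i$ is in $B$ and $j$ is in $V$.} A member $F$ of $\cM$
has $i,j\notin\wt F$. Replacing $i$ by $j$ adds both points to $\wt F$
and raises the level by one. Put $S'=S\setminus\{i,j\}$, so that
$|S'|\ge2$. For distinct $x,y\in S'$, let $\cG_{xy}$ be the family of
sets $F$ of level $0$ with $x\in\wt F$ and $i,j,y\notin\wt F$. The part
of $\cM$ at level $0$ is the union of the families $\cG_{xy}$. Two sets
$F,G$ in this part are adjacent exactly when
$\wt F\cap\wt G=\varnothing$.

We have $|B\setminus\{i\}|\ge2\rho+1$ and
$|V\setminus\{j\}|\ge2\br+1$. Hence each $\cG_{xy}$ is nonempty.
Moreover, if $F,F'\in\cG_{xy}$ are equal or differ by the exchange of
one point, then they have a common neighbour in $\cG_{yx}$. Any two
members of $\cG_{xy}$ are linked by such exchanges inside $\cG_{xy}$.
Therefore $\cG_{xy}\cup\cG_{yx}$ lies in a single component. The same
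size bounds show that $\cG_{xy}\cap\cG_{xz}\ne\varnothing$ for distinct
$x,y,z\in S'$. Thus all sets of $\cM$ at level $0$ lie in one
component.

Sets of other levels occur in $\cM$ only when $i,j\notin S$, and their
level is then $1$ or $-1$. In this case there is a set $G$ of level $0$
for which $\wt G$ avoids $i,j$ and meets $S$ in exactly one point.
Indeed, $B\setminus(S\cup\{i\})$ has at least $\rho$ points, and
$V\setminus(S\cup\{j\})$ has at least $\br$ points. The set $G$ belongs
to $\cM$ and is adjacent to every set of $\cM$ at level $1$. A set
$F\in\cM$ of level $-1$ can exist only if $\rho\ge1$, and it satisfies
$\wt F\cap S=\varnothing$. It is then adjacent to $W_\rho\in\cM$. So
the graph is connected.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:core}, each $\cH_\rho$ is non-Frankl, so
$M\ge\max_\rho h_\rho$. Let $\cF$ be extremal.
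Proposition~\ref{prop:toshifted} turns it into a shifted extremal
family by shifts and permutations. By Proposition~\ref{prop:shifted}
and Lemma~\ref{lem:bestcore}, that family is a copy of some $\cH_\rho$.
Hence $M=h_\rho=\max_\lambda h_\lambda$. Applying Lemma~\ref{lem:undo}
to the shifts in reverse order shows that $\cF$ is itself a copy of
$\cH_\rho$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:second}]
Let $a'$ be the larger of those numbers $a_{\rho\pm1}$ that are
defined. The last factor in \eqref{eq:gap} strictly decreases with the
index. Hence $a_\lambda\le a'$ for $\lambda\ne\rho$, with strict
inequality when $|\lambda-\rho|\ge2$.

We claim that $h_\lambda<a'$ for $\lambda\ne\rho$. For $0<\lambda<r$,
this follows from $h_\lambda<a_\lambda$. By duality it remains to
consider $\lambda=0$. If $t<\binom{u+r-1}r$, then $h_0<a_0\le a'$.
Otherwise $t\ge\binom{u+1}2\ge2u-1$, and \eqref{eq:gap} gives
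$a_2\ge a_1$. One of the indices $1,2$ differs from $\rho$, so
$a'\ge a_1$. Put $g(x)=\binom xr-t\binom x{u+r-1}$. We have
$g(u+r-1)\le0$, and both $\binom xr$ and $\binom x{u+r-1}/\binom xr$
are strictly increasing for $x\ge u+r-1$. Thus $g$ is strictly
decreasing there, and
\[
 h_0=a_0-g(u+r-1)<a_0-g(u+2r-2)=a_1\le a'.
\]
This proves the claim.

A family that lies in no copy of $\cA_\rho$ is either non-Frankl or
contained in a copy of some $\cA_\lambda$ with $\lambda\ne\rho$. The
bound and the equality statement now follow from
Theorem~\ref{thm:main}. By Lemmas~\ref{lem:witness}
and~\ref{lem:core}, none of $\cA_{\rho\pm1}$ and $\cH_\rho$ lies in a
copy of $\cA_\rho$, so the bound is attained.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:4m}]
Here $t=u=2$ and $r=2m-2$. By \eqref{eq:gap}, the optimal index is
$\rho=m-1$, and
\[
 a_\rho-a_{\rho\pm1}
 =\frac1m\binom{2m}{m-1}\cdot\frac1{m-1}\binom{2m-2}{m-2}
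 \ge(m+2)(m-1)>m^2-1=a_\rho-h_\rho
\]
for $m\ge3$. Since
$a_\rho=\frac12\binom{4m}{2m}-\frac12\binom{2m}m^2$, the assertion
follows from Corollary~\ref{cor:second}.
\end{proof}

\appendix
\section{Algebraic comparisons between core families}\label{sec:algebra}
Both lemmas concern the function $f_\rho$ defined in \eqref{eq:f}.

\begin{lemma}\label{lem:convex}
Let $1\le\rho\le r$, and let $d\in[0,\br+1]$ be an integer. Then
\eqref{eq:convex} holds for all real $c_0<c<c_1\le\rho+1$.
\end{lemma}
\begin{proof}
Put $x=b-c$ and $w=t+\rho-1$, so that $x\ge w>\rho$. Then
$f_\rho(c,d)=a_\rho-\varphi(x)$, where
$\varphi(x)=\alpha\binom x\rho-\beta\binom xw$ with constants
$\alpha,\beta>0$. Write $p(x)=\binom x\rho$ and
$\binom xw=p(x)\pi(x)$. The polynomial $\pi$ is a positive multiple of
$(x-\rho)\cdots(x-w+1)$. On $[w,\infty)$, the function $\pi$ is
strictly increasing, while $\pi'$ and
\[
 \frac{p}{p'}=\Bigl(\sum_{i=0}^{\rho-1}\frac1{x-i}\Bigr)^{-1}
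\]
are positive and nondecreasing. Hence
$\varphi'/p'=\alpha-\beta(\pi+\pi'p/p')$ is strictly decreasing. So
$\varphi'$ vanishes at most once, and it can change sign only from
positive to negative. At any interior point of an interval, $\varphi$
therefore exceeds the smaller of its two end values.
\end{proof}

\begin{lemma}\label{lem:compare}
The following hold.
\begin{itemize}
\item[\rm(a)] If $2\le\rho\le r-1$, then $f_\rho(2,1)=f_\rho(3,1)$.
\item[\rm(b)] If $r\ge3$, then $f_0(0,4)+f_1(2,2)=2f_0(0,3)$.
\item[\rm(c)] If $\rho\ge1$, $\br\ge3$ and
$f_\rho(1,\br+1)\le f_\rho(0,\br+1)$, then
$f_\rho(0,3)\ge f_\rho(0,\br+1)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For integer $c$,
\[
 a_\rho-f_\rho(c,1)=\binom{N-1}{\br}
   \left[\binom{b-c}\rho-\binom{b-c}{\rho+1-c}\right].
\]
By Pascal's identity, the bracket has the same value at $c=2$ and
$c=3$.

(b) Put $K=u+2r-4$. Pascal's identity gives
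\[
 f_0(0,4)-f_0(0,3)=\binom K{r-1}-t\binom K{r-2}=f_1(2,1)-f_1(2,2),
\]
and $f_1(2,1)=f_0(0,3)$ by \eqref{eq:twonames}.

(c) Put $\alpha=\binom{u+\br-1}{\br}$ and $\omega=(t+\rho)/(\rho+1)$.
Since
\[
 f_\rho(1,\br+1)-f_\rho(0,\br+1)
   =\alpha\binom{b-1}{\rho-1}-\binom{b-1}{\rho+1},
\]
the hypothesis gives
\begin{equation}\label{eq:omega}
 \alpha\le\omega\,\frac{t+\rho-1}{\rho}\le\omega(2\omega-1).
\end{equation}
Dividing $f_\rho(0,3)-f_\rho(0,\br+1)$ by $\binom b\rho$, we see that
the desired inequality is
\begin{equation}\label{eq:goal}
 \omega\left[\binom{N-3}{\br-2}-1\right]\ge\binom{N-3}{\br}-\alpha.
\end{equation}

For $\br=3$, this reads $\omega(u+2)\ge\binom{u+2}2$. By
\eqref{eq:omega}, we have
$\omega(2\omega-1)\ge\binom{u+2}3\ge\binom{u+1}2$. So
$\omega\ge(u+1)/2$, as required.

For $\br\ge4$, put
\[
 \kappa=\frac{\binom{N-3}{\br}}{\binom{N-3}{\br-2}}
   =\frac{(u+\br-1)(u+\br-2)}{\br(\br-1)}\le\frac{(u+3)(u+2)}{12}.
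\]
Then
\[
 \frac\alpha\kappa=\binom{u+\br-3}{\br-2}\ge\binom{u+1}2
   \ge\frac{u(u+5)}6\ge2\kappa-1.
\]
Thus $\omega\ge\kappa$ by \eqref{eq:omega}. The left side of
\eqref{eq:goal} is therefore at least $\binom{N-3}{\br}-\kappa$, and
$\kappa\le\alpha$ completes the proof.
\end{proof}

\end{document}
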